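\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\qed}{\hfill$\Box$\par\medskip}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\IE}{\mathbb E}
\newcommand{\IP}{\mathbb P}
\newcommand{\EV}{\mathbf E}
\newcommand{\PV}{\mathbf P}
\newcommand{\Pq}{\mathtt P}
\newcommand{\Eq}{\mathtt E}
\newcommand{\En}{\mathcal E}
\newcommand{\W}{\mathcal W}
\allowdisplaybreaks

\newtheorem{theo}{Theorem}[section]
\newtheorem{lmm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rmk}{Remark}[section]

\title{Speed and slowdown for random conductances on trees and unimodular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For supercritical Galton--Watson trees with finite offspring mean and degree-dependent random conductances, we prove a speed formula with no moment assumption on the conductances. The speed is positive exactly when the mean conductance is finite. We then obtain a variational formula for the speed on every unimodular graph whose metric is of negative type. On these graphs, non-degenerate i.i.d.\ conductances of finite mean strictly slow down a ballistic simple random walk. Nonamenability alone does not have this effect: for every such law and every $\eps>0$, we construct a nonamenable Cayley graph on which simple random walk has speed below $\eps$, while the walk among random conductances has speed above $1-\eps$. These results answer the four open questions of Gantert, M\"uller, Popov and Vachkovskaia.
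\\[.3cm]\textbf{Keywords:} rate of escape, effective conductance, unimodular network, negative type, small cancellation
\\[.3cm]\textbf{AMS subject classifications:} 60K37, 60J10, 20F06
\end{abstract}

\section{Introduction}

This paper concerns the effect of random conductances on the speed $v=\lim|X_n|/n$ of a random walk. Gantert, M\"uller, Popov and Vachkovskaia~\cite{GMPV} considered leafless Galton--Watson trees with independent conductances, the law of a conductance being allowed to depend on the degrees of its endpoints. When the mean conductance $\gamma$ is finite, they found a formula for $v$ and proved that $v>0$. They showed that $v=0$ when one of the individual laws has infinite mean. For non-degenerate conductances with a common mean, they proved the \emph{slowdown} inequality $v<v_{SRW}$, where $v_{SRW}$ is the speed of simple random walk. Their Section~6 lists four questions, which we answer as follows.
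\begin{enumerate}
\item They conjectured that slowdown persists when the means depend on the degrees. This is false (Proposition~\ref{p_examples}). The valid comparison is with the network in which each conductance is replaced by its mean (Theorem~\ref{t_slow}).
\item If all individual means are finite but $\gamma=\infty$, they expected both zero and positive speed to occur. In their model the speed is always zero (Theorem~\ref{t_GW}). Positive speed becomes possible if the offspring mean is infinite (Proposition~\ref{p_examples}).
\item They asked for conditions on a graph that imply slowdown. It suffices that the graph be unimodular with a metric of negative type (Theorems~\ref{t_var} and~\ref{t_slow}).
\item They asked whether slowdown holds on all nonamenable unimodular graphs. It fails on Cayley graphs, for every non-degenerate law of finite mean and by the largest possible margin (Theorem~\ref{t_fast}).
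\end{enumerate}

The speed of simple random walk on Galton--Watson trees was computed by Lyons, Pemantle and Peres~\cite{LPP}, and on unimodular trees by Aldous and Lyons~\cite{AL}. For the conductance model on Galton--Watson trees, Glatzel and Nagel studied vanishing conductances~\cite{GN1} and the central limit theorem~\cite{GN2}. Gurel-Gurevich and Hen~\cite[Section~5]{GH} identify the speed on unimodular networks supported on trees. We claim no novelty for the tree formula when $\gamma<\infty$.

Closest to our comparison results is the work of Lyons and White~\cite{LW} on continuous-time walks with deterministic rates attached to the generators of a group. They prove that the speed increases with the rates on Coxeter systems, but not on all Cayley graphs. Theorem~\ref{t_var} extends this monotonicity to random conductances on all unimodular graphs of negative type, and adds concavity. It is an analogue of the variational formula for the diffusion constant of a reversible walk, cf.~\cite{KV}, and its proof uses the fact that Hilbert space has Markov type~2~\cite{Ball}. In Theorem~\ref{t_fast}, unlike in the examples of~\cite{LW}, all edges have the same law. We detect a small difference between the words produced by the two walks, and then impose relations that shorten only the words typical of simple random walk. Shortening prescribed words by small cancellation relations is a known device; see Olshanskii~\cite{Ol}.

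Section~\ref{s_model} fixes the notation and Section~\ref{s_env} recalls the stationary walk. The results are stated in Section~\ref{s_main} and proved in Section~\ref{s_proofs}. Section~\ref{s_open} lists some remaining questions.

\section{The model}\label{s_model}

A \emph{network} is an infinite, connected, locally finite simple graph $G$ with conductances $\xi(e)\in(0,\infty)$, and possibly further marks. Put $\pi_x=\sum_{y\sim x}\xi(x,y)$. The walk $(X_n)$ has transition probabilities $q(x,y)=\xi(x,y)/\pi_x$. Its law in a fixed network, started at $x$, is $\Pq_x$, with expectation $\Eq_x$. The graph distance is $d$.

We root networks at a directed edge $e_0=(o,o')$ and write $|x|=d(o,x)$. A law $\IP$ on rooted networks is \emph{unimodular} if
\begin{equation}\label{mtp}
\IE\sum_e F(G,e_0,e)=\IE\sum_e F(G,e,e_0)
\end{equation}
for all measurable isomorphism-invariant $F\ge0$, where $e$ runs over directed edges. Equivalently, one takes a unimodular network of finite mean degree in the sense of~\cite{AL}, biases by the degree of the root, and chooses $o'$ uniformly among the neighbours of $o$. The law is \emph{ergodic} if events that do not depend on the root are trivial. Adding i.i.d.\ marks preserves both properties. We set
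\[
\gamma=\IE\,\xi(e_0)\in(0,\infty].
\]

In the \emph{Galton--Watson model}, $o$ and $o'$ are the roots of two independent Galton--Watson trees with offspring law $(p_k)_{k\ge0}$ of mean $\mu>1$. The \emph{index} of a vertex is its degree minus one. Given the tree, the conductances are independent, and an edge between indices $k$ and $l$ has law $\nu_{k,l}=\nu_{l,k}$, with mean $\gamma_{k,l}$. We condition on the tree being infinite. The resulting law is unimodular and ergodic~\cite{LPP,AL}. When $p_0=0$ and $\mu<\infty$ it is the model of~\cite{GMPV}, and $\gamma=\sum p_kp_l\gamma_{k,l}$.

A graph is of \emph{negative type} if
\[
\|a\|^2:=-\frac12\sum_{x,y}a(x)a(y)d(x,y)\ge0
\]
for every finitely supported real function $a$ with $\sum a(x)=0$. Then $\|\cdot\|$ is a Hilbert seminorm, and $\|\delta_x-\delta_y\|^2=d(x,y)$. Graphs that embed isometrically in $\ell^1$ are of negative type~\cite{DL}. Examples are trees, median graphs, standard Cayley graphs of Coxeter groups~\cite{BJS}, and Cartesian products of these.

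\section{Environment observed by the particle}\label{s_env}

Let $\IP$ be unimodular and ergodic. By~\eqref{mtp}, the measure $\xi(e_0)\,d\IP$ is invariant for the network rooted at $(X_n,X_{n+1})$, and it is also invariant under reversal of $e_0$. If $\gamma<\infty$, we normalize it to a probability $\PV$, set $(X_0,X_1)=e_0$, and extend the walk to all times $n\in\Z$. Given the network and $o$, the past and the future are independent walks started at $o$. Seen from the walker, this process is stationary, reversible and ergodic; see \cite[Section~3]{GMPV} and \cite[Section~4]{AL}. With $a_n=\EV\,d(X_0,X_n)$, Kingman's theorem gives
\begin{equation}\label{king}
\frac{|X_n|}{n}\to v=\lim_n\frac{a_n}{n}=\inf_n\frac{a_n}{n}\qquad\text{a.s.}
\end{equation}

Write $a\star b=(a^{-1}+b^{-1})^{-1}$ for two conductances in series. Let $e=(x,y)$ be a bridge, that is, an edge whose removal disconnects $G$. Let $C$ and $C'$ be the effective conductances from $x$ and $y$ to infinity in their components of $G\setminus e$, and define
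\[
\kappa(e)=C\star\xi(e)\star C',
\]
which is $0$ if $CC'=0$. A \emph{branch} at $x$ is a union of components of $G\setminus\{x\}$, together with $x$ and the edges joining $x$ to them.

\begin{lmm}\label{l_bridge}
Assume $C,C'>0$. Let $B$ and $B'$ be branches at $x$ and $y$ that do not contain $e$, with effective conductances $C_B$ and $C_{B'}$ to infinity. Then
\[
\xi(e)\,\Pq_x[\text{never cross $e$, end in }B]\;\Pq_y[\text{end in }B']=\kappa(e)\,\frac{C_B}{C}\,\frac{C_{B'}}{C'} .
\]
\end{lmm}

\noindent\textit{Proof.} An excursion from $x$ escapes through $B$ with probability $C_B/\pi_x$, and begins by crossing $e$ with probability $\xi(e)/\pi_x$. So the first probability is $C_B/(C+\xi(e))$. Likewise the second is $C_{B'}/(C'+\xi(e)\star C)$. Multiplying gives the result. \qed

\section{Main results}\label{s_main}

We first remove all assumptions on the conductance laws in the Galton--Watson model.

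\begin{theo}\label{t_GW}
In the Galton--Watson model with $1<\mu<\infty$ and arbitrary laws $\nu_{k,l}$, we have $0<\IE\,\kappa(e_0)<\infty$ and
\begin{equation}\label{formula}
\lim_{n\to\infty}\frac{|X_n|}{n}=\frac{\IE\,\kappa(e_0)}{\gamma}\qquad\text{a.s.},
\end{equation}
where the right side is $0$ if $\gamma=\infty$. In particular, the speed is positive if and only if $\gamma<\infty$.
\end{theo}

For $\gamma<\infty$ and $p_0=0$, \eqref{formula} is the formula of \cite[Theorem~4.1]{GMPV}, symmetrized in the two endpoints of $e_0$. Part~(i) below shows that the assumption $\mu<\infty$ cannot be dropped, and part~(ii) disproves the first conjecture of~\cite{GMPV}.

\begin{prop}\label{p_examples}
There are Galton--Watson models with $p_0=0$ and all $\gamma_{k,l}$ finite such that, respectively,
\begin{itemize}
\item[(i)] $\sum k^sp_k<\infty$ for all $s<1$, $\gamma=\infty$, and $|X_n|/n\to1$ a.s.;
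\item[(ii)] degrees and conductances are bounded, $v_{SRW}<\eps$ and $v>1-\eps$, for any given $\eps\in(0,1)$.
\end{itemize}
\end{prop}

A \emph{smoothing} $f$ is a measurable, isomorphism-equivariant rule that assigns to each vertex $x$ of a network a probability measure $f_x$ on the ball of radius $K$ around $x$, for some constant $K$. Its energy is
\[
\En(f)=\IE\big[\xi(e_0)\,\|f_o-f_{o'}\|^2\big].
\]

\begin{theo}\label{t_var}
For an ergodic unimodular network with $\gamma<\infty$ whose graph is a.s.\ of negative type,
\[
\gamma v=\inf_f\En(f),
\]
where the infimum is over all smoothings.
\end{theo}

Several conductance fields can be carried as marks on one unimodular graph. The theorem therefore shows that $\gamma v$ is an increasing and concave function of the field.

\begin{theo}\label{t_slow}
Let $G$ be an ergodic unimodular graph of negative type. Given $G$, let the conductances be independent, with laws $\nu_e$ that are measurable isomorphism-invariant functions of $(G,e)$, and assume $\gamma<\infty$. Let $\bar v$ be the speed when each $\xi(e)$ is replaced by the mean $\bar\xi(e)$ of $\nu_e$. Then $v\le\bar v$. The inequality is strict if $\bar v>0$ and all $\nu_e$ are non-degenerate.

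In particular, if $v_{SRW}>0$, then $v<v_{SRW}$ for all non-degenerate i.i.d.\ conductances of finite mean.
\end{theo}

Without negative type, the conclusion can fail completely.

\begin{theo}\label{t_fast}
Let $\nu$ be a non-degenerate law on $(0,\infty)$ with finite mean, and let $\eps>0$. There is a finitely presented nonamenable group with a simple Cayley graph of finite degree on which
\[
v_{SRW}<\eps\qquad\text{and}\qquad v>1-\eps,
\]
where $v$ is the speed for i.i.d.\ conductances of law $\nu$.
\end{theo}

\begin{rmk}\rm
Both assumptions on $\nu$ are necessary. A degenerate law gives simple random walk. An infinite mean gives $v=0$ on every Cayley graph, because the last part of the proof of Theorem~\ref{t_GW} applies: for large $K$, the edges with $\xi>K$ form clusters of finite mean size.
\end{rmk}

\section{Proofs}\label{s_proofs}

\noindent\textit{Proof of Theorem~\ref{t_GW}.}
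Suppose first that $\gamma<\infty$. This part holds for any ergodic unimodular tree. The distance $d(X_0,X_n)$ is the number of edges separating $X_0$ from $X_n$. Count each such edge at its first crossing after time $0$. By stationarity and reversibility,
\[
a_n=\sum_{k=0}^{n-1}\EV\Big[\Pq_o[e_0\text{ not crossed in $k$ steps}]\;\Pq_{o'}[X_{n-k-1}\text{ is on the side of }o']\Big].
\]
As $k$ and $n-k$ tend to infinity, the product inside the expectation tends to $\kappa(e_0)/\xi(e_0)$. Indeed, if $C=0$ the first factor tends to $0$; if $C>0=C'$ the second does; and otherwise Lemma~\ref{l_bridge} applies. Hence $v=\EV[\kappa(e_0)/\xi(e_0)]=\IE\kappa(e_0)/\gamma$.

Now let $\gamma$ be arbitrary. With positive probability, both sides of $e_0$ contain an infinite supercritical Galton--Watson tree whose conductances are bounded below, and are therefore transient. This is the percolation argument of \cite[Proposition~2.1]{GMPV}, which does not use $p_0=0$. So $\IE\kappa(e_0)>0$.

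Call an edge \emph{heavy} if $\xi(e)>K$, and \emph{light} otherwise. Let $M$ be the number of edges with an endpoint in the heavy cluster of $o'$.

\medskip\noindent\textbf{Claim.} For large $K$, we have $\IE M<\infty$.

\medskip\noindent\textit{Proof of the claim.}
We may ignore the conditioning on survival, which costs a constant factor. Put $h_{k,l}=\nu_{k,l}((K,\infty))$ and $\sigma_k=kp_k$. The measure $\sigma$ has finite mass $\mu$. Let $\mathcal H$ be the operator on $L^2(\sigma)$ with kernel $h$. By dominated convergence,
\[
\|\mathcal H\|^2\le\sum_{k,l}\sigma_k\sigma_lh_{k,l}^2\to0\qquad\text{as }K\to\infty .
\]
On either side of $e_0$, consider the descending paths from the root made of $j$ heavy edges followed by one arbitrary edge. Their expected number is $\langle1,\mathcal H^j1\rangle_\sigma\le\mu\|\mathcal H\|^j$. Summing over $j$ proves the claim. \qed

Fix such a $K$, large enough that $\Lambda=\{e_0\text{ is light}\}$ has positive probability. The light edges bounding the cluster of $o'$ separate $o'$ from infinity. Thus $\kappa(e_0)\le KM$, and $\IE\kappa(e_0)<\infty$.

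It remains to treat $\gamma=\infty$. The invariant measure $\rho=\xi(e_0)\,d\IP$ is infinite, but $0<\rho(\Lambda)\le K$. All heavy clusters are finite, so the walk and its time reversal cross light edges infinitely often from every starting point. Hence the chain induced on $\Lambda$ is stationary under $\rho(\cdot\mid\Lambda)$. By Kac's formula, its mean return time is $\gamma/\rho(\Lambda)=\infty$. The induced chain is ergodic, because $\IP$ is ergodic and, in a fixed network, every directed light edge can be reached from every other.

Let $0=\tau_0<\tau_1<\cdots$ be the times at which $(X_n,X_{n+1})$ is light. Let $M_j$ be the value of $M$ for the root $(X_{\tau_j},X_{\tau_j+1})$. The sequence $(M_j)$ is stationary, with mean at most $K\,\IE M/\rho(\Lambda)<\infty$. The ergodic theorem gives $\tau_j/j\to\infty$ and $M_0+\dots+M_j=O(j)$ a.s. For $\tau_j\le n\le\tau_{j+1}$ we have $|X_n|\le M_0+\dots+M_j$. Therefore $|X_n|/n\to0$. By irreducibility and ergodicity, this holds from every starting vertex in $\IP$-almost every network. \qed

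\noindent\textit{Proof of Proposition~\ref{p_examples}.}
(i) Let $p_{2^j}=j2^{-j-1}$ for $j\ge1$, and say that a vertex of index $2^j$ has type $j$. Give conductance $2^{j^2}$ to edges between types $j-1$ and $j$, and conductance $1$ to all other edges. Then $\gamma=\infty$, and all offspring moments of order less than $1$ are finite.

A vertex of type $j$ has a child of type $j+1$ with probability at least $1-e^{-(j+1)/4}$. If it has one, the walk steps from it to a neighbour of type $j+1$ with probability at least $1-(2^j+1)2^{j^2-(j+1)^2}\ge1-2^{-j}$. When the walk first reaches a new level, the types of the children of its position are still unexplored. Given the past, it then descends forever through successive types with probability at least
\[
\frac12\prod_{j\ge1}(1-e^{-(j+1)/4})(1-2^{-j})>0 .
\]
The factor $1/2$ allows for a parent of type $j+1$ at the first step. By L\'evy's zero-one law, a.s.\ $|X_{n+1}|=|X_n|+1$ for all large $n$.

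(ii) Let $p_1=1-\eps$ and $p_k=\eps$. Give conductance $1$ to edges between two vertices of index $k$, and $1/k$ to all others. By~\cite{LPP}, $v_{SRW}=\eps(k-1)/(k+1)<\eps$. Let $k\to\infty$, so that $\gamma\to\eps^2$. Suppose $o$ and $o'$ both have index $k$, and keep only the edges of conductance $1$. This bounds each of $C$ and $C'$ below by a sum of $k$ i.i.d.\ terms. These terms increase stochastically with $k$, and are positive with positive probability once $k\eps>1$. Hence $C,C'\to\infty$ in probability, and $\liminf\IE\kappa(e_0)\ge\eps^2$. By~\eqref{formula}, $v\to1$. \qed

\noindent\textit{Proof of Theorem~\ref{t_var}.}
Let $f$ be a smoothing of radius $K$, and put $\beta_n=\EV\|f_{X_n}-f_{X_0}\|^2$. Thus $\gamma\beta_1=\En(f)$. Since $\|f_x-\delta_x\|\le\sqrt K$, we have $|\sqrt{\beta_n}-\sqrt{a_n}|\le2\sqrt K$, and so $\beta_n/n\to v$. Given the network and $X_0$, the positions $X_n$ and $X_{-n}$ are i.i.d. Therefore
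\[
\beta_{2n}=2\beta_n-2\,\EV\big\|\Eq_o[f_{X_n}]-f_o\big\|^2 .
\]
So $\beta_{2^k}/2^k$ decreases to $v$. In particular $v\le\beta_2/2$, which reads
\begin{equation}\label{gain}
\gamma v\le\En(f)-\IE\Big[\frac{1}{\deg(o)\,\pi_o}\Big\|\sum_{y\sim o}\xi(o,y)(f_y-f_o)\Big\|^2\Big].
\end{equation}

For the reverse inequality, extend $d$ bilinearly to measures. Then
\[
\|f_x-f_y\|^2=d(f_x,f_y)-\tfrac12d(f_x,f_x)-\tfrac12d(f_y,f_y).
\]
Write $q^i_x$ for the $i$-step law from $x$. Reversibility gives $\EV\,d(q^i_{X_0},q^j_{X_0})=a_{i+j}$ and $\EV\,d(q^i_{X_0},q^j_{X_1})=a_{i+j+1}$. With $\Delta_k=a_{k+1}-a_k$, the smoothing $f_x=\frac12(q^n_x+q^{n+1}_x)$ therefore satisfies
\[
\En(f)/\gamma=\tfrac14(\Delta_{2n}+2\Delta_{2n+1}+\Delta_{2n+2}).
\]
The Ces\`aro means in $n$ of the right side converge to $v$. Hence $\inf\En\le\gamma v$. \qed

\noindent\textit{Proof of Theorem~\ref{t_slow}.}
Apply Theorem~\ref{t_var} to $(G,\bar\xi)$, which has the same $\gamma$. We obtain smoothings $f^n$, depending only on $G$, whose energies tend to $\gamma\bar v$. Such smoothings have the same energy for $\xi$ as for $\bar\xi$. Thus $v\le\bar v$.

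Suppose all $\nu_e$ are non-degenerate. Given $(G,o)$, the matrix with entries
\[
\IE\big[\xi(o,y)\xi(o,z)/\pi_o\mid G,o\big],\qquad y,z\sim o,
\]
is finite. It is positive definite, since no nontrivial linear combination of independent non-degenerate variables vanishes a.s. So it dominates $\delta$ times the diagonal matrix with entries $\bar\xi(o,y)$, for some measurable $\delta=\delta(G,o)\in(0,1]$. With $h_n=f^n_{o'}-f^n_o$, \eqref{gain} gives
\[
\gamma v\le\En(f^n)-\IE\big[\delta\,\bar\xi(e_0)\|h_n\|^2\big].
\]
By the parallelogram identity,
\[
\tfrac12\IE\big[\bar\xi(e_0)\|h_n-h_k\|^2\big]=\En(f^n)+\En(f^k)-2\En\big(\tfrac12(f^n+f^k)\big)\le\En(f^n)+\En(f^k)-2\gamma\bar v .
\]
The right side tends to $0$. Hence $\|h_n\|$ converges in $L^2(\bar\xi(e_0)\,d\IP)$ to some $h$ with $\IE[\bar\xi(e_0)h^2]=\gamma\bar v$. If $\bar v>0$, we conclude that $\gamma v\le\gamma\bar v-\IE[\delta\bar\xi(e_0)h^2]<\gamma\bar v$. \qed

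\noindent\textit{Proof of Theorem~\ref{t_fast}.}
Normalize $\nu$ to have mean $1$. Fix an integer $r>\max(602/\eps,2)$. We shall choose a large integer $m$, and then a large integer $N$. Let $F_r$ be the free group with basis $A$, and set
\[
H=F_r\times\Z_m,\qquad
\Gamma=H*\langle b_1\rangle*\dots*\langle b_m\rangle*\langle c\rangle,
\]
where each $b_i$ has order $2$ and $c$ has order $3$. We use the generating set
\[
S=(A^{\pm1}\times\Z_m)\cup\{b_1,\dots,b_m,c,c^{-1}\},\qquad D=|S|=2rm+m+2 .
\]
The root $o$ is the identity. An \emph{$H$-step} is a step that uses a generator in $H$.

Each $x\in\Gamma$ has a normal form: a product of \emph{syllables}, which are nontrivial elements of the free factors, consecutive ones lying in different factors. A \emph{subword} is a string of consecutive syllables. Let $\ell(x)$ be the sum, over the syllables $(h,j)\in H$ of $x$, of the length of $h$ in $F_r$. Both $\ell(x)$ and the number of syllables are at most the word length of $x$.

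Call a quotient of $\Gamma$ \emph{admissible} if $S\cup\{1\}$ and the subgroup $H*\langle b_1\rangle*\dots*\langle b_m\rangle$ both inject into it. Our example will be an admissible quotient. In particular it will contain $F_r$, and so be nonamenable.

\medskip\noindent\textit{Step 1: estimates for large $m$.}
In the Cayley graph of an admissible quotient, take the $D-4$ edges at $o$ whose labels lie in $H$ or in $\{b_3,\dots,b_m\}$. At the far end of each, attach an $(m-1)$-ary tree of edges with labels $b_i$, leading away from $o$. These trees are disjoint. Let $C^0$ be the effective conductance from $o$ to infinity in this subgraph.

The variable $C^0$ is a sum of $D-4$ independent copies of $\xi\star K_m$, where $K_m$ is the conductance of the $(m-1)$-ary tree. In turn, $K_m$ is a sum of $m-1$ i.i.d.\ terms that dominate a fixed positive random variable, by transience of the binary tree \cite[Proposition~2.1]{GMPV}. So $K_m\to\infty$ in probability. For large $m$, the variable $\xi\star K_m$ therefore dominates a fixed bounded variable of mean greater than $3/4$. Using Hoeffding's inequality and $C^0\le\pi_o$, we get, as $m\to\infty$,
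\begin{equation}\label{C0}
C^0/D\to1\ \text{ in }L^1,\qquad \IP[C^0<D/2]=o(D^{-2}).
\end{equation}

This has two consequences for the stationary walk, both uniform over admissible quotients. First, the walk never returns to $X_0$ with $\PV$-probability at least $\IE C^0/D\to1$. Hence the probability that $X_0$ is visited at some other time in $\Z$ tends to $0$. Second, divide $S$ into the $2r+1$ classes $S\setminus H$ and $\{a\}\times\Z_m$, $a\in A^{\pm1}$. By the law of large numbers, the mass that $q(o,\cdot)$ gives to each class tends to $1/(2r+1)$ in $\PV$-probability.

Call a time $k$ \emph{lost} if there is $k'\ge k$ such that the vertex $X_{k'}$ is visited at least twice and all steps between times $k$ and $k'$ are $H$-steps. For each fixed $T$, stationarity and the two facts above give
\[
\PV[0\text{ is lost}]\le(1-1/(3r))^T+o(1).
\]
So, for large $m$ and every admissible quotient,
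\begin{equation}\label{lost}
\PV[0\text{ is lost}]\le1/r .
\end{equation}

For $x\in\Gamma$ and $s\in S$ we always have $\ell(xs)\ge\ell(x)-1$. Moreover $\ell(xs)=\ell(x)+1$, unless $s$ lies in $S\setminus H$ or in one further class determined by $x$. Since $4/(2r+1)<2/r$, for large $m$ the walk on $\Gamma$ satisfies
\begin{equation}\label{drift}
\EV\,\ell(X_n)\ge(1-2/r)\,n\qquad\text{for all }n .
\end{equation}

\medskip\noindent\textit{Step 2: a statistic that separates the two walks on $\Gamma$.}
Each free factor defines a branch at every vertex of the Cayley graph of $\Gamma$. The effective conductances of the branches at $o$ are independent. Let $C_b$ and $C_c$ be those of the branches of $b_1$ and $c$. Let $\phi$, $\phi_b$, $\phi_c$ be the Laplace transforms of $\nu$, $C_b$, $C_c$, and put $\psi=-\log\phi$, $\psi_b=-\log\phi_b$, $\psi_c=-\log\phi_c$.

\medskip\noindent\textbf{Claim 1.} For large $m$, the function $\psi_c$ is not a constant multiple of $\psi_b$.

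\medskip\noindent\textit{Proof of the claim.}
Let $V$ be the total conductance of the other branches at $o$. Then $C^0\le V\le\pi_o$, so $V/D\to1$ in probability. Put $W_b=V+C_c$ and $W_c=V+C_b$. Take independent $\xi,\xi',\xi''$ of law $\nu$, and an independent copy $W_c'$ of $W_c$. Set $Y=\xi\star W_c$ and $Y'=\xi'\star W_c'$. Then
\begin{gather*}
C_b\overset{d}{=}\xi\star W_b,\qquad C_c\overset{d}{=}Y+Y'+\Delta,\\
\Delta=\frac{(Y/W_c-Y'/W_c')^2}{1/\xi''+1/(\xi+W_c)+1/(\xi'+W_c')}.
\end{gather*}
To see the second identity, hold $o$ at potential $1$ and delete the far edge of the triangle at $o$. The energy is $Y+Y'$, and the other two vertices have potentials $Y/W_c$ and $Y'/W_c'$. The wired resistance between them is $1/(\xi+W_c)+1/(\xi'+W_c')$. Restoring the far edge adds $\Delta$ to the energy.

Fix $s>0$, and let $\phi_Y$ be the Laplace transform of $Y$. In the next two limits we discard the events $\{V<D/2\}$ and $\{W_c'<D/2\}$, as~\eqref{C0} allows.

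The derivative of $t\mapsto\exp(-s/(\xi^{-1}+t))$ is $sy^2e^{-sy}$, where $y=1/(\xi^{-1}+t)$. It is bounded by a constant depending only on $s$. Also
\[
1/W_c-1/W_b=(C_c-C_b)/(W_bW_c).
\]
The variable $C_b$ is bounded by the conductance of the $b_1$-edge at $o$, and their difference tends to $0$ in probability. The same holds for $C_c$ and the sum of the conductances of the two triangle edges at $o$. By dominated convergence,
\[
D^2\big(\phi_Y(s)-\phi_b(s)\big)\to(2-1)\,s\,\IE[\xi^2e^{-s\xi}]=s\phi''(s).
\]
Next, $D^2\Delta\to\xi''(\xi-\xi')^2$ in probability, and $D^2\Delta\le4\xi''(Y+Y')^2$. Dominated convergence now gives
\begin{align*}
D^2\big(\phi_Y(s)^2-\phi_c(s)\big)&=D^2\,\IE\big[e^{-s(Y+Y')}(1-e^{-s\Delta})\big]\\
&\to s\,\IE\big[(\xi-\xi')^2e^{-s(\xi+\xi')}\big]=2s\big(\phi\phi''-(\phi')^2\big)(s).
\end{align*}
Since $\phi_Y$, $\phi_b\to\phi$, the two limits yield $D^2(\phi_c-\phi_b^2)(s)\to2s\phi'(s)^2$. Equivalently,
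\[
D^2\big(2\psi_b(s)-\psi_c(s)\big)\to2s\,\psi'(s)^2 .
\]

If $\psi_c$ were a multiple of $\psi_b$ for infinitely many $m$, the ratio $s\psi'(s)^2/\psi(s)$ would not depend on $s>0$. It tends to $1$ as $s\to0$, because $\psi'(0)=1$. But $\psi$ is strictly concave, as $\nu$ is non-degenerate. So $\psi'(s)<1$ and $s\psi'(s)<\psi(s)$, and the ratio is less than $1$. This is a contradiction. \qed

Now fix $m$ so large that \eqref{lost}, \eqref{drift} and Claim~1 hold, and that
\begin{equation}\label{mlarge}
2(2r+1)^r(m+2)\le m^2,\qquad (m-1)^7>m^6 .
\end{equation}
Let $\alpha$ be the value of $C_c/C_b$ when all conductances equal $1$. Define $g$ on syllables by $g(c^{\pm1})=1$, $g(b_2)=-\alpha$, and $g=0$ otherwise. For a normal form $y=y_1\cdots y_k$, let
\[
\Phi(y)=\sum_{1<i<k}\mathbf 1\{y_i=b_1\}\,g(y_{i-1})\,g(y_{i+1}).
\]
Then $\Phi(y^{-1})=\Phi(y)$. Adding a syllable at either end changes $\Phi$ by a bounded amount. Under concatenation of normal forms, $\Phi$ is additive up to a bounded error.

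\medskip\noindent\textbf{Claim 2.} There is $\lambda>0$ such that the following holds a.s.\ on $\Gamma$, uniformly over all subwords $y$ of $X_n$. For simple random walk, $|\Phi(y)|=o(n)$. For the walk with conductances of law $\nu$, $\Phi(y)\ge\lambda\ell(y)-o(n)$.

\medskip\noindent\textit{Proof of the claim.}
Consider the two-sided stationary walk. Suppose that $(X_k,X_{k+1})$ is a $b_1$-edge crossed for the first time, and that the walk eventually stays on the side of $X_{k+1}$. The past then ends in a branch at $X_k$, and the future ends in a branch at $X_{k+1}$. Let $\zeta_k$ be the product of the values of $g$ on the two corresponding factors. In all other cases put $\zeta_k=0$.

Write $W=W_b$ and $Z=C_c-\alpha C_{b_2}$, where $C_{b_2}$ is the conductance of the $b_2$-branch at $o$. Let $(W',Z')$ be an independent copy of $(W,Z)$. By Lemma~\ref{l_bridge} and the identity $x^{-1}=\int_0^\infty e^{-tx}\,dt$,
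\begin{align*}
\lambda:=\EV\zeta_0&=\frac1D\,\IE\Big[(W\star\xi\star W')\frac ZW\frac{Z'}{W'}\Big]\\
&=\frac1D\int_0^\infty\IE[e^{-t/\xi}]\Big(\IE\Big[\frac ZWe^{-t/W}\Big]\Big)^2dt .
\end{align*}
Fubini's theorem applies because $Z/W$ is bounded. For unit conductances $Z=0$, so the corresponding mean is $0$. For the law $\nu$, suppose $\lambda=0$. Uniqueness of Laplace transforms then gives $\IE[Z\mid W]=0$. By independence of the branches,
\[
0=\IE[Ze^{-sW}]=\big(\psi_c'(s)-\alpha\psi_b'(s)\big)\,\IE[e^{-sW}]\qquad\text{for all }s>0.
\]
This contradicts Claim~1. Hence $\lambda>0$.

Call $k$ a \emph{cut time} if $(X_k,X_{k+1})$ is a $b_1$-edge crossed at no other time. Both sides of such an edge are transient, so cut times have positive density. Thus the cut times split $[0,n]$ into intervals of maximal length $o(n)$. Each cut time in $[0,n)$ contributes a syllable $b_1$ to the normal form of $X_n$.

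Let $y'$ be the subword that runs from the syllable of a cut time $i$ to that of a cut time $j>i$, inclusive. Its interior syllables $b_1$ correspond exactly to the $b_1$-edges that are first crossed at a time in $(i,j)$ and separate the far past from the far future. The adjacent syllables identify the branches in which the past and the future end. Therefore
\[
\Phi(y')=\sum_{i<k<j}\zeta_k=(j-i)\,\EV\zeta_0+o(n),\qquad\ell(y')\le j-i,
\]
uniformly in $i$ and $j$, by the ergodic theorem. Every subword of $X_n$ differs from such a $y'$, or from the empty word, by end portions with $o(n)$ syllables and with $\ell=o(n)$. The claim follows. \qed

\noindent\textit{Step 3: the quotient.}
Put $\eta=\lambda/(200r^2)$ and $n=rN$. Let $\W$ be the set of all $w\in\Gamma\setminus\{1\}$ with the following two properties:
\begin{itemize}
\item $w$ is a product of $n$ generators, at most $N$ of which lie outside $H$;
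\item $|\Phi(y)|\le\eta n$ for every subword $y$ of $w$.
\end{itemize}
Note that $|S\setminus H|/D<1/r$. By Claim~2, the law of large numbers and transience, simple random walk on $\Gamma$ satisfies $X_n\in\W$ with probability tending to $1$ as $N\to\infty$.

Each $w\in\W$ has at most $2N+1$ syllables. It is determined by the classes of its $n$ generators, the generators outside $H$, and the total $\Z_m$-coordinate of each run of generators in $H$. By~\eqref{mlarge}, for large $N$,
\[
|\W|\le(2r+1)^{n}(m+2)^Nm^{N+1}\le m^{3N}.
\]

Let $L=300N$. Assign to each $w\in\W$ a sequence $(j_1,\dots,j_L)$ in $\{2,\dots,m\}$, in such a way that all windows of $7N$ consecutive terms, over all positions and all $w$, are distinct. This is possible for large $N$: independent uniform choices fail with probability at most $(Lm^{3N})^2(m-1)^{-7N}$, which tends to $0$. Define
\[
\theta_w=c\,b_{j_1}c\,b_{j_2}\cdots c\,b_{j_L}c,
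\]
omitting the first $c$ if $w$ ends with $c^{\pm1}$, and the last $c$ if $w$ begins with $c^{\pm1}$. Then $w\theta_w$ is cyclically reduced and has at least $600N$ syllables. Let $Q$ be the quotient of $\Gamma$ by the normal closure of $\{w\theta_w:w\in\W\}$. It is finitely presented. By a \emph{relator} we mean a cyclic permutation of the syllables of some $(w\theta_w)^{\pm1}$.

We use Greendlinger's lemma for free products \cite[Chapter~V, Theorem~9.3]{LS}. Let $R$ consist of the relators and the words obtained from them by splitting one syllable between the two ends. The condition $C'(1/10)$ requires each element of $R$ to have more than ten syllables, and each piece to have fewer than a tenth as many syllables as any element of $R$ that it begins. Here a piece with $p$ syllables forces two distinct elements of $R$ to share their first $p-1$ syllables. Under this condition, the lemma says that every nontrivial element of the normal closure contains more than $7/10$ of a cyclically reduced element of $R$. Giving up the end syllables, we obtain:
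\begin{equation}\label{green}
\begin{minipage}{0.82\textwidth}
every nontrivial element of the kernel of $\Gamma\to Q$ has a subword consisting of more than two thirds of a relator.
\end{minipage}
\end{equation}

To verify the condition, suppose that two elements of $R$, coming from $w$ and $w'$, share their first $50N$ syllables. Discard the first position, and the two intervals of positions occupied by $w^{\pm1}$ and $(w')^{\pm1}$. At least $46N-3$ positions remain, in at most three intervals. One of these intervals has length at least $14N$, and is a common subword of $\theta_w^{\pm1}$ and $\theta_{w'}^{\pm1}$. Its letters $c^{\pm1}$ determine the sign. Its letters $b_j$ determine $w$ and the position. So the two elements start at the same place in the same cyclic word, with the same first syllable, and are equal. Pieces therefore have at most $50N<600N/10$ syllables, and~\eqref{green} holds.

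By~\eqref{green}, each nontrivial element of the kernel has more than $400N$ syllables, some of which equal $c^{\pm1}$. Hence $Q$ is admissible, and its labelled ball of radius $N$ is the same as that of $\Gamma$. Every $w\in\W$ equals $\theta_w^{-1}$ in $Q$, and so has length at most $2L+1$ there. By~\eqref{king}, for large $N$ the speed of simple random walk on $Q$ satisfies
\[
v_{SRW}\le\frac{2L+1}{n}+\PV[X_n\notin\W]\le\frac{602}{r}<\eps .
\]

\medskip\noindent\textit{Step 4: the walk among random conductances is fast on $Q$.}
Let $s_1,s_2,\ldots\in S$ be the steps of the stationary walk on $Q$ with conductances of law $\nu$. Consider the blocks
\[
u_j=s_{(j-1)N+1}\cdots s_{jN}\in\Gamma .
\]
Each $u_j$ has the law of $X_N$ for the stationary walk on $\Gamma$. Call $u_j$ \emph{good} if all its subwords satisfy $\Phi(y)\ge\lambda\ell(y)-\eta n$, and \emph{bad} otherwise. By Claim~2, $\PV[u_j\text{ is bad}]\le1/r$ for large $N$.

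A subword of a relator splits into at most three parts, taken alternately from $w^{\pm1}$ and $\theta_w^{\pm1}$. Since $\theta_w$ contains no $b_1$, such a subword has $\Phi\le3\eta n$ for large $N$. Consequently, if a subword $y$ of a good block is a single syllable or a subword of a relator, then
\begin{equation}\label{short}
\ell(y)\le4\eta n/\lambda=N/(50r).
\end{equation}

We now fix $N$, and let $J\ge1$. Let $u_{J+1}\in\Gamma$ be the inverse of a shortest word representing $X_{JN}$ in $Q$. Then $\ell(u_{J+1})\le|X_{JN}|$. The words $u_1,\dots,u_{J+1}$ have at most $2JN$ syllables in total. Read one after another from $o$, they trace a closed sequence of vertices of $Q$.

\medskip\noindent\textbf{Claim 3.} The words $u_1,\dots,u_{J+1}$ can be cut into at most $50J$ subwords, each of which is
\begin{itemize}
\item[(a)] a single syllable or a subword of a relator, or
\item[(b)] one member of a pair $y,y^{-1}$ that trace the same vertices of $Q$ in opposite directions.
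\end{itemize}

\noindent\textit{Proof of the claim.}
We run Dehn's algorithm on a list of nonempty normal forms, called segments. Initially the list consists of the nontrivial $u_j$, and empty segments are always deleted. A junction between consecutive segments is \emph{open} if the two syllables meeting there lie in the same factor. Define the potential to be the number of segments plus twice the number of open junctions. It is initially at most $4J$. There are two moves.

If some junction is open, write its two segments as $x_1y$ and $y^{-1}x_2$ with $y$ maximal, and cancel $yy^{-1}$. If $x_1$ and $x_2$ are nonempty and still meet in an open junction, replace the two syllables there by their product. This product is nontrivial, and forms a new segment. If $x_1$ or $x_2$ is empty, the move reduces the number of segments without increasing the number of open junctions. Otherwise it reduces the number of open junctions by one and adds at most one segment. In both cases the potential decreases. The move makes at most four cuts.

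If no junction is open and the list is nonempty, its concatenation is the normal form of a nontrivial element of the kernel. By~\eqref{green}, it contains a subword $y$ that is more than two thirds of a relator $yz$. Replace $y$ by the new segment $z^{-1}$. This makes at most two cuts and raises the potential by at most $7$. It lowers the number of syllables by at least $200N$.

There are thus at most $J$ moves of the second kind, and at most $11J$ of the first. The process ends with the empty list after at most $46J$ cuts, which leave at most $50J$ subwords of the $u_j$. No move changes the endpoints in $Q$ of a surviving syllable. So two original subwords that cancel each other satisfy~(b). Every other original subword is merged, replaced, or cancelled against part of a new segment. Since new segments are single syllables or subwords of relators, it satisfies~(a). \qed

We bound the contribution of each kind of subword to $\sum_{j\le J}\ell(u_j)$. By~\eqref{short}, the subwords of type~(a) in good blocks contribute at most $JN/r$. Each bad block contributes at most $N$. The subwords paired with a subword of $u_{J+1}$ contribute at most $|X_{JN}|$.

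It remains to consider pairs that lie within $u_1,\dots,u_J$. Lift the walk to $\Gamma$. During block $j$, the lifted path passes through the endpoints of the syllables of $u_j$ in order, because these are cut vertices. To each syllable, associate the interval $[\sigma,\tau)$ between the first visits to its two endpoints during that block. These intervals are nonempty and disjoint.

Let $y\in H$ be a syllable in the later member of a pair. Then the vertex $X_\tau$ of $Q$ was also visited at an earlier time. There are at least $\ell(y)$ times $k\in[\sigma,\tau)$ at which the lifted path lies in the coset of $H$ containing the endpoints of $y$. Each such $k$ is lost. Indeed, either the walk makes only $H$-steps from time $k$ until time $\tau$, or its first other step leaves the coset from a vertex to which it must return. The two members of a pair have the same value of $\ell$. Altogether,
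\begin{align*}
\sum_{j\le J}\ell(u_j)\le{}&\frac{JN}{r}+N\,\#\{j\le J:u_j\text{ is bad}\}+|X_{JN}|\\
&+2\,\#\{0\le k<JN:k\text{ is lost}\}.
\end{align*}
Take expectations, divide by $JN$, and use \eqref{lost} and~\eqref{drift}. This gives
\[
\frac{\EV|X_{JN}|}{JN}\ge1-\frac2r-\frac1r-\frac1r-\frac2r=1-\frac6r .
\]
Letting $J\to\infty$, we obtain $v\ge1-6/r>1-\eps$. \qed

\section{Open questions}\label{s_open}

\begin{itemize}
\item[1.] The graph in Theorem~\ref{t_fast} depends on $\nu$. Is there one Cayley graph on which every non-degenerate law of finite mean increases the speed?
\item[2.] That construction exploits the word metric. Do i.i.d.\ conductances always decrease the asymptotic entropy of the walk on a Cayley graph?
\item[3.] For which offspring laws with $\mu=\infty$ can the Galton--Watson model have positive speed when $\gamma=\infty$?
\end{itemize}

\end{document}
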